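\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prp}[lm]{Proposition}
\newtheorem{cor}[lm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}[2]{\mathrm{CC}_{#1}[#2]}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\PAND}{\mathsf{AND}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Modular Circuits by Counting Multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Idziak, Kawa\l{}ek and Krzaczkowski determined, under the Exponential Time
Hypothesis, the depths and moduli for which satisfiability of modular circuits
is tractable. We give a short proof of their theorem. The hardness part is a
direct count of multisets of false clauses. It needs neither Lucas' theorem nor
any other result on representing functions by polynomials.
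Iterating the count gives their size--depth tradeoff for $\PAND$, with an
exponent that is never worse and is better whenever the modulus has a small
prime divisor.
\end{abstract}

\maketitle

\section{Introduction}

How hard it is to satisfy a Boolean circuit depends on the gates it may use.
In this paper the gates can only count modulo a fixed integer $m$.
For $A\subseteq\Z_m$, the gate $\MOD_m^A$ outputs $1$ if the number of its
incoming wires that carry $1$ lies in $A$ modulo $m$, and outputs $0$ otherwise.
A $\CC{h}{m}$-circuit is a circuit of depth at most $h$ made of such gates.
Each gate has its own set $A$, parallel wires are permitted, and the size of
the circuit is its number of gates.
We write $\omega=\omega(m)$ for the number of distinct primes dividing $m$.
Implied constants may depend on $h$ and $m$.

Our main goal is a simple proof of the following dichotomy of Idziak,
Kawa\l{}ek and Krzaczkowski \cite[Theorem~1.1]{IKK}.\footnote{The June 2021
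version of \cite{IKK}, whose numbering we follow, prints ``$m=1$'' for
``$h=1$''. Its Corollaries 2.2 and 3.2 show what is meant. The trivial modulus
$m=1$ is covered here by $\omega(m)=0$.}
It assumes the Exponential Time Hypothesis (ETH): for some $\delta>0$,
satisfiability of 3-CNF formulas in $n$ variables cannot be decided in time
$O(2^{\delta n})$.

\begin{thm}\label{thm:main}
Assume ETH and fix $h,m\geq1$. Satisfiability of $\CC{h}{m}$-circuits is
decidable in polynomial time if and only if $h=1$ or $\omega(m)\leq1$.
\end{thm}

The work lies in turning a 3-CNF formula into a depth-two circuit of
subexponential size. Like \cite{IKK}, we follow the plan of Barrington, Beigel
and Rudich \cite{BBR}: to see that the number $u$ of false clauses is zero,
check that it is divisible by several coprime prime powers $Q$.
Brakensiek, Gopi and Guruswami \cite{BGG} had already used the polynomials of
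\cite{BBR} for ETH lower bounds, one of which amounts to the case of parity
gates below a gate whose modulus has two odd prime divisors.

In \cite{IKK} the plan takes two steps. A dimension argument and the
periodicity of Pascal's triangle give a polynomial of degree less than $Q$ that
decides whether $Q\mid u$. Its monomials are then converted into gates by a
representation theorem for arbitrary functions $\Z_p^n\to\Z_q$, quoted from an
earlier paper. The independent construction of Chapman and Williams \cite{CW}
obtains the polynomial digit by digit from Lucas' theorem and then applies a
linearization lemma.

Our observation is that there is no need to decide whether $Q\mid u$.
If $Q$ is a power of the prime $q$, any integer $W$ with
\[
u=0\ \Longrightarrow\ q\nmid W\ \Longrightarrow\ Q\mid u
\]
will do. The multiset count $\binom{u+Q-1}{Q-1}$ has this property for a
one-line reason, and up to a harmless factor it equals an explicit signed sum
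of gates. Both underlying facts are old. Binomial coefficients with lower index
$Q-1$ were used to detect divisibility by Frankl and Wilson \cite{FW}.
Identity \eqref{eq:avg} below is an explicit form of the linearization of
conjunctions found in \cite{BST,Gro,CP}. What we contribute is their
combination in Lemma~\ref{lm:count}, together with an output gate that accepts
the residues coprime to $m$.

With this output gate a subcircuit fails in the same way as a clause does:
something vanishes modulo a prime. So the lemma can be applied again on every
level.

\begin{thm}\label{thm:depth}
Let $h\geq2$, $\omega=\omega(m)\geq2$ and $e_h=(\omega-1)(h-2)+\omega$.
Every 3-CNF formula with $\ell\geq2$ clauses, and in particular the
$\ell$-ary $\PAND$, is computed by a $\CC{h}{m}$-circuit of size
$2^{O(\ell^{1/e_h}\log\ell)}$. The circuit can be constructed within the same
time bound.
\end{thm}

For $\PAND$ and $h\geq3$, Theorem~1.2 of \cite{IKK} gives this bound with
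$(\omega-1)(h-2)+\varpi$ in place of $e_h$, where $\varpi\leq\omega$ counts the
prime divisors of $m$ that are at least $\omega$. Theorem~\ref{thm:depth}
implies that result, and improves it whenever $m$ has a prime divisor smaller
than $\omega$. For $m=30$ and $h=3$, the fourth root becomes a fifth root.

The remaining theorem stated in the introduction of \cite{IKK} lowers to two
the depth of the probabilistic circuits of Hansen and Kouck\'y \cite{HK}.
We include it because it also follows quickly from \eqref{eq:avg}.

\begin{thm}\label{thm:random}
Fix primes $p\neq q$. For $n\geq2$ there is a circuit of size $n^{O(1)}$,
consisting of one level of $\MOD_p$ gates and a $\MOD_q$ output gate, that uses
$\lceil\log_2n\rceil$ random bits and on each input agrees with the $n$-ary
$\PAND$ with probability at least $2/3$.
\end{thm}

The only result we quote without proof is a standard consequence of the
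Sparsification Lemma \cite{IPZ}, also used in \cite{IKK}:
\emph{under ETH, satisfiability of 3-CNF formulas with $\ell$ clauses cannot be
decided in time $2^{o(\ell)}$.}

\section{One level or one prime comes cheap}

The tractable cases have sparse solutions. This is well known in substance
(see \cite{BST,BT} and \cite[Section~2]{IKK}), and the short proof is in
Section~\ref{sec:small}.

\begin{prp}\label{prp:sparse}
If $h=1$ or $\omega(m)\leq1$, then every satisfiable $\CC{h}{m}$-circuit
accepts a tuple with at most $(m-1)^h$ ones.
\end{prp}

There are polynomially many such tuples, and trying them all gives one half of
Theorem~\ref{thm:main}.

\begin{cor}
If $h=1$ or $\omega(m)\leq1$, then satisfiability of $\CC{h}{m}$-circuits is
decidable in polynomial time.
\end{cor}

\section{Two levels and two primes do not}\label{sec:two}

The other half follows from the case $h=2$ of Theorem~\ref{thm:depth}, which is
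Proposition~3.1 of \cite{IKK}.

\begin{prp}\label{prp:two}
Let $\omega=\omega(m)\geq2$. A 3-CNF formula with $\ell\geq2$ clauses can be
converted into an equivalent $\CC{2}{m}$-circuit, with size and running time
$2^{O(\ell^{1/\omega}\log\ell)}$.
\end{prp}

A polynomial-time satisfiability algorithm, run on this circuit, would decide
the formula in time $2^{o(\ell)}$. Hence we obtain the following.

\begin{cor}
Under ETH, if $h\geq2$ and $\omega(m)\geq2$, then satisfiability of
$\CC{h}{m}$-circuits is not decidable in polynomial time.
\end{cor}

If $r\mid m$, a $\MOD_r$ gate is a $\MOD_m$ gate whose accepting set is a union
of classes modulo $r$. So in this section and the next we assume that $m$ is
squarefree, and $p,q$ denote prime divisors of $m$.

A \emph{form} is an affine combination, with integer coefficients, of inputs
and outputs of gates built so far. Any condition on the residue of a form
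modulo $m$ is computed by one new gate: the coefficients modulo $m$ give the
numbers of wires, and the constant term shifts the accepting set.
In particular, for a form $L$ one gate computes the \emph{$p$-test} $[L]_p$,
which is $1$ if $p\mid L$ and $0$ otherwise.

For every prime $p$ and every $v\in\Z^d$ we have
\begin{equation}\label{eq:avg}
\sum_{\beta\in\{0,\dots,p-1\}^d}
\bigl([\beta\cdot v]_p-[\beta\cdot v-1]_p\bigr)=
\begin{cases}
p^d&\text{if $v\equiv0\pmod p$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the first case every summand is $1$. In the second, $\beta\cdot v$
takes all residues modulo $p$ equally often.

\begin{lm}\label{lm:count}
Let $p\neq q$ and let $Q>1$ be a power of $q$. Let $v_1,\dots,v_K$ be triples
of forms, and let $u$, a function of the input, be the number of $j$ with
$v_j\equiv(0,0,0)\pmod p$. Then there is an explicit signed sum $W$ of at most
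$2p^{3Q}(K+1)^Q$ $p$-tests, each applied to an affine combination of the
entries of the $v_j$, such that on every input
\begin{equation}\label{eq:W}
u=0\ \Longrightarrow\ q\nmid W\ \Longrightarrow\ Q\mid u.
\end{equation}
\end{lm}

\begin{proof}
Add the triple $v_0=(0,0,0)$, so that $u+1$ triples vanish modulo $p$.
For a multiset $I$ of $Q-1$ indices from $\{0,\dots,K\}$, let $v_I$ be the
concatenation of the corresponding triples. It has length $d=3(Q-1)$. Put
\[
W=\sum_I\ \sum_{\beta\in\{0,\dots,p-1\}^d}
\bigl([\beta\cdot v_I]_p-[\beta\cdot v_I-1]_p\bigr).
\]
By \eqref{eq:avg}, a multiset contributes $p^d$ if it uses only vanishing
triples, and $0$ otherwise. Hence
\[
W=p^d\binom{u+Q-1}{Q-1},
\qquad\text{and therefore}\qquad
uW=Q\cdot p^d\binom{u+Q-1}{Q}.
\]
If $u=0$, then $W=p^d$ is not divisible by $q$. If $q\nmid W$, then $Q$ is
coprime to $W$ and divides $uW$, so it divides $u$.
\end{proof}

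For an integer $k\geq2$, let $Q_q$ be the least power of $q$ exceeding $k$, so
that $k<Q_q\leq qk$. We always use the lemma with $Q=Q_q$ and $K\leq k^\omega$.
Then $W$ has $2^{O(k\log k)}$ terms.

\begin{proof}[Proof of Proposition~\ref{prp:two}]
Let $k=\lceil\ell^{1/\omega}\rceil$. Write the $j$-th clause as the triple
$v_j$ of its literals, using $1-x$ for $\neg x$ and repeating a literal if the
clause is short. For any $p$, this triple vanishes modulo $p$ exactly when the
clause is false. So $u$ is the number of false clauses.

For each $q$ choose some $p\neq q$, and let $W_q$ be the sum given by
Lemma~\ref{lm:count}. The tests in these sums make up the first level.
The output gate accepts if the form
\[
F=\sum_{q}\frac mq\,W_q
\]
is coprime to $m$. Modulo $q$ only the term $\frac mqW_q$ survives, and
$q\nmid\frac mq$. So the circuit accepts exactly when $q\nmid W_q$ for all $q$.

By \eqref{eq:W}, this happens if $u=0$. Conversely, if it happens, then $u$ is
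divisible by $\prod_qQ_q>k^\omega\geq\ell\geq u$, and so $u=0$.
The circuit has $2^{O(k\log k)}$ gates, which are listed by running through
all $q$, $I$ and $\beta$.
\end{proof}

\section{Spending depth to save gates}

As in \cite[Section~4]{IKK}, we split the conjunction into blocks and spend one
level on each round of merging. The rounds can all be made alike because tests
for \emph{distinct} primes can be multiplied at no cost. For a set $P$ of prime
divisors of $m$ and forms $L_p$,
\begin{equation}\label{eq:crt}
\prod_{p\in P}[L_p]_p=1
\quad\Longleftrightarrow\quad
\sum_{p\in P}\frac mp\,L_p\equiv0\pmod m,
\end{equation}
as one sees by reducing the sum modulo each prime divisor of $m$.
Thus such a product is a single gate.

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Fix $k\geq2$. We show by induction on $h$ that a formula with $k^{e_h}$ clauses
has a $\CC{h}{m}$-circuit of size $2^{O(k\log k)}$ whose output gate tests
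whether a form is coprime to $m$. The theorem follows by taking
$k=\lceil\ell^{1/e_h}\rceil$ and repeating clauses.
Since $e_2=\omega$, the case $h=2$ was done in Section~\ref{sec:two}.

Split a formula with $k^{e_{h+1}}$ clauses into $K=k^{\omega-1}$ blocks of
$k^{e_h}$ clauses. Build the circuits for the blocks and remove their output
gates. This leaves forms $F_1,\dots,F_K$ in gates of depth at most $h-1$, and
block $j$ is true exactly when $F_j$ is coprime to $m$.
Let $u_p$ be the number of $j$ with $p\mid F_j$. The formula is true exactly
when $u_p=0$ for all $p$.

For all $p\neq q$, apply Lemma~\ref{lm:count} to the triples $(F_j,0,0)$.
We obtain signed sums $W_{p,q}$ of $p$-tests with
\[
u_p=0\ \Longrightarrow\ q\nmid W_{p,q}\ \Longrightarrow\ Q_q\mid u_p.
\]
Put
\[
F=\sum_q\frac mq\prod_{p\neq q}W_{p,q}
\]
and expand the products. There are $2^{O(k\log k)}$ terms. By \eqref{eq:crt},
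each is an integer multiple of a single gate of depth at most $h$. So $F$ is a
form in these gates, and an output gate on level $h+1$ tests whether it is
coprime to $m$.

This gate accepts exactly when $q\nmid W_{p,q}$ for all $p\neq q$.
That holds if all $u_p$ are zero. Conversely, if it holds, then each $u_p$ is
divisible by $\prod_{q\neq p}Q_q>k^{\omega-1}\geq u_p$, and so $u_p=0$.
We used $K$ circuits of size $2^{O(k\log k)}$ and $2^{O(k\log k)}$ explicitly
listed new gates. This gives the bounds on size and time.
\end{proof}

\section{Circuits with coins}

Here we keep the strategy of \cite[Section~5]{IKK}, in which the random bits
select linear tests from a fixed list, and implement it with \eqref{eq:avg}.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $r=\lceil\log_2n\rceil$, $N=2^r$ and $z=(1-x_1,\dots,1-x_n)$.
Choose independent uniform matrices $B_c\in\Z_p^{6\times n}$ for
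$c\in\{0,1\}^r$. For fixed $z\neq0$, the $N$ events $B_cz=0$ are independent
and each has probability $p^{-6}$. The probability that at least $N/3$ of them
occur is at most $2^N(p^{-6})^{N/3}\leq2^{-n}$. There are only $2^n-1$ nonzero
Boolean vectors $z$, so we can fix the matrices so that this happens for none
of them.

Let $b\in\{0,1\}^r$ be the random bits. Add up the left sides of \eqref{eq:avg}
for the $N$ vectors $v=(b-c,\,B_cz)$. The result is a signed sum of
$2Np^{r+6}=n^{O(1)}$ $p$-tests in $x$ and $b$. Only $c=b$ can contribute, so
the sum is $p^{r+6}$ if $B_bz=0$, and $0$ otherwise. Let the output gate accept
if the sum is not divisible by $q$. It accepts for all $b$ when $z=0$, and for
fewer than a third of them when $z\neq0$.
\end{proof}

\section{Closing remarks}

Since Theorem~\ref{thm:depth} applies to formulas, it also makes
Theorem~\ref{thm:main} quantitative. The size $s$ of the circuit satisfies
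$\log s/\log\log s=O(\ell^{1/e_h})$. So for $h,\omega\geq2$, ETH rules out
deciding satisfiability of $\CC{h}{m}$-circuits with $s$ gates and inputs in
time $2^{o((\log s/\log\log s)^{e_h})}$.

We do not know whether $e_h$ is best possible. The concluding section of
\cite{IKK} suggests $\omega(h-1)$, which exceeds $e_h$ by $h-2$.
Pago \cite{Pago} asks whether this value can be reached by circuits with nested
block symmetry. He also proves that, among fully symmetric circuits of any
depth, the size $2^{\Theta(n^{1/\omega}\log n)}$ is optimal for the $n$-ary
$\PAND$.

\section{Small print}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prp:sparse}]
If $m=1$, every gate is constant.

Let $h=1$, and take an accepted tuple with the fewest ones. Suppose it has at
least $m$ ones, and let $a_1,\dots,a_m$ be the numbers of wires from $m$ of
them to the gate. Two of the $m+1$ sums $a_1+\dots+a_i$, $0\leq i\leq m$, agree
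modulo $m$. Setting the inputs between them to $0$ leaves the output unchanged,
a contradiction.

Finally let $m>1$ be a power of a prime $p$. In the ring $\Z_p[t]/(t^m-1)$ we
have $(t-1)^m=t^m-1=0$. Hence the bits $y_1,\dots,y_s$ on the wires entering a
gate $\MOD_m^A$ satisfy
\[
t^{y_1+\dots+y_s}=\prod_{i=1}^s\bigl(1+(t-1)y_i\bigr)
=\sum_{|S|<m}(t-1)^{|S|}\prod_{i\in S}y_i .
\]
Apply the $\Z_p$-linear map that sends the basis element $t^j$, $j\in\Z_m$, to
$1$ if $j\in A$ and to $0$ otherwise. It shows that the gate computes a
polynomial over $\Z_p$ of degree at most $m-1$ in the $y_i$.
Composing these polynomials and using $x^2=x$, we find that the circuit
computes a multilinear polynomial of degree at most $(m-1)^h$. If the circuit
is satisfiable, this polynomial is nonzero. Choose one of its monomials of
least degree, set the variables in it to $1$ and all others to $0$. Every other
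monomial vanishes, so the value is nonzero and the circuit accepts.
\end{proof}

\end{document}
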